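\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Robust transitivity from one thin fold]{Robust transitivity with critical points from one thin fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Iglesias, Lizana and Portela: a non-invertible linear map of the two-torus whose eigenvalues are nonzero and have different moduli is homotopic to a $C^1$-robustly transitive map with unstable cones and persistent critical points. One construction covers the expanding, non-hyperbolic and saddle classes, however close the two moduli are. We also show that the statement fails for opposite eigenvalues.
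\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

A map is \emph{transitive} if it has a dense forward orbit, and \emph{robustly transitive} if all its $C^1$-small perturbations are transitive. For surface diffeomorphisms this property forces hyperbolicity \cite{m2}. Non-invertible maps are more flexible, as the local diffeomorphisms of \cite{hg,lp} show. They may even have critical points: the first such example is due to Berger and Rovella \cite{br}.

Iglesias, Lizana and Portela \cite{ilp} extended this example to a large family of homotopy classes of $\T^2$. They used three constructions, according to whether the weaker eigenvalue has modulus greater than, equal to or less than one. Lizana and Ranter \cite{lr} later found a gap in the expanding case. The argument there needs images of open sets to have interior, but near a critical point a $C^1$-small perturbation can collapse an open set onto a curve. They repaired the proof for eigenvalues $1<|\mu|\ll|\lambda|$, by first building a blender and then adding critical points away from it. The works \cite{lln,mo} follow the same two-stage scheme. We know of no complete proof for expanding matrices whose eigenvalues are close in modulus.

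We keep the notation of \cite{ilp}. Thus $\mathcal{M}^*_{2\times2}(\Z)$ is the set of integer matrices $A$ with two different real eigenvalues and $|\det A|\geq2$, and $S_g=\{\det Dg=0\}$ is the \textbf{critical set} of $g$. A \textbf{family of unstable cones} for $g$ is a constant cone field, written in linear coordinates as
$$\mathcal{C}^u_a=\{(v_1,v_2):|v_2|<a|v_1|\},$$
such that $Dg$ sends $\overline{\mathcal{C}^u_a}\setminus\{0\}$ into $\mathcal{C}^u_a$ and stretches these vectors by at least a fixed factor greater than one.

\begin{maintheorem}\label{main}
Let $A\in\mathcal{M}^*_{2\times2}(\Z)$ have eigenvalues $|\lambda|>|\mu|$. There are a smooth map $f$ homotopic to $A$ and a $C^1$-neighborhood $\mathcal{U}_f$ of $f$ such that every $g\in\mathcal{U}_f$ is transitive, admits a family of unstable cones and has $S_g\neq\emptyset$. Moreover, $f$ can be taken arbitrarily $C^0$-close to $A$.
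\end{maintheorem}

The theorem is stated in \cite{ilp} for every $A\in\mathcal{M}^*_{2\times2}(\Z)$, but all three cases treated there assume $|\lambda|>|\mu|$. The only other possibility is $\lambda=-\mu$, and it has to be excluded.

\begin{maintheorem}\label{opposite}
If $A\in\mathcal{M}^*_{2\times2}(\Z)$ has eigenvalues $\lambda=-\mu$, then no $C^1$ map homotopic to $A$ admits a family of unstable cones.
\end{maintheorem}

Together, the two theorems decide the statement of \cite{ilp} for every matrix in $\mathcal{M}^*_{2\times2}(\Z)$. We make no claim about cones that vary with the point when $\lambda=-\mu$.

The simplification comes from letting the fold that creates the critical points produce the transitivity as well. Inside a fold the derivative along the weak direction can be made as small as we like, so one passage through it cancels any prescribed amount of later expansion. If the fold is thin enough, it does not obstruct the orbits we need. The proof uses no invariant manifolds and no separate blender. It iterates only curves, so collapsing open sets cause no trouble.

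Several ingredients are borrowed. The product form of the perturbation and the sign change of the Jacobian come from \cite{ilp}. Choosing preimages outside the perturbed region when $|\mu|<1$ comes from \cite{br,ilp}. Following pieces of an unstable curve that avoid a bad region goes back to Ma\~n\'e \cite{m1} and is used in \cite{ilp,lp}; our version resembles the growth lemma for billiards \cite{cm}. A translation chosen for its orbit under multiplication by $\mu$ appears in \cite{lr}. Lemma~\ref{contract} is a covering property of blender type \cite{bd}, and the final step adapts the argument of Pujals and Sambarino \cite{ps} for robustly minimal foliations. No result from these works is used in the proofs.

Theorem~\ref{main} is proved in Section~\ref{s2} and Theorem~\ref{opposite} in Section~\ref{s3}.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Sketch of the Proof}
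We start from a map $f_0$, equal or close to $A$, under which unstable arcs become dense (Lemma~\ref{dense}). We fold it inside a box of fixed height and small width $w$. When $w$ is small, unstable arcs still become $\theta$-dense, for a fixed $\theta$, along orbits that avoid the box (Lemma~\ref{avoid}). We then flatten the fold so that every point has a preimage at which vertical segments of radius $2\theta$ are contracted (Lemma~\ref{contract}). For nearby maps, the first property makes the gaps left by the iterates of an unstable arc small. The second shows that a largest gap would come from a still larger one, so there are no gaps.

\subsection{Construction of $f$}
Choose linear coordinates in which $A(x,y)=(\lambda x,\mu y)$, and write $\T^2=\R^2/\Lambda$. Maps and sets in $\T^2$ have the same names as their lifts. Put $\tau=|\mu/\lambda|<1$. The number $|\lambda|-|\mu|$ is either $|\operatorname{tr}A|$ or the square root of the discriminant, so it is at least $1$. Since $|\lambda\mu|\geq2$, it follows that $|\lambda|\geq2$.

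Let $\Gamma$ be the projection of $\Lambda$ to the $x$-axis, so that the vertical lines of $\T^2$ are parametrized by $\R/\Gamma$. We define
$$f_0(x,y)=(\lambda x,\ \mu y+\alpha(x)),$$
where $\alpha$ is chosen as follows.
\begin{itemize}
\item If the eigenvalues are irrational, no nonzero vector of $\Lambda$ lies on an axis. Hence horizontal lines are dense in $\T^2$ and $\Lambda$ projects injectively onto $\Gamma$. Rescale $x$ so that $1\in\Gamma$, and put $\alpha=0$.
\item Otherwise the eigenvalues are integers. Rescale the axes so that $\Lambda$ is generated by $(0,1)$ and $(1,c)$. Take a smooth $1$-periodic function $\omega$ with $\omega(1/\lambda)=1$ and $\omega=0$ on $[-\lambda^{-2},\lambda^{-2}]$. Put $\alpha=\varepsilon\omega$, where $\varepsilon$ is so small that $|\alpha'|\leq1$. We also require that $b=\varepsilon-c$ be irrational and that $\mu^nb\to b$ modulo $1$ along a subsequence. By Poincar\'e recurrence, this holds for almost every $\varepsilon$.
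\end{itemize}
In both cases $\Z\subset\Gamma$ and $\lambda\Gamma\subsetneq\Gamma$. Choose $z\in\R$ such that $z,\lambda z,\lambda^2z,\dots$ are distinct modulo $\Gamma$. This excludes only countably many values.

Fix $\delta\in(0,1)$ so small that $A:\R^2\to\T^2$ is injective on squares of side $4\delta$. Fix $\eta>0$ with $\nu:=|\mu|(1+2\eta)<|\lambda|$. For a small $\theta\in(0,\delta/4)$, take smooth functions $\psi$ and $\varphi$ such that:
\begin{itemize}
\item $\psi$ is supported in $(-1,1)$, $0\leq\psi\leq1$, and $\psi=1$ on $[-\frac34,\frac34]$;
\item $\varphi$ is supported in $(-\delta,\delta)$, $-\eta\leq\varphi'\leq1$, and $\varphi(y)=y$ on $[-4\theta,4\theta]$.
\end{itemize}
All these data are now fixed. Given parameters $w\in(0,\delta]$ and $\kappa\in(0,1]$, let $B_w$ be the box $(z-w,z+w)\times(-2\delta,2\delta)$ in $\T^2$. Define $f=f_0$ outside $B_w$, and
$$f(x,y)=f_0\Big(x,\ y-(1+\kappa)\,\psi\Big(\frac{x-z}{w}\Big)\varphi(y)\Big)\qquad\text{on }B_w.$$
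We will choose first $w$ and then $\kappa$.

We write $I(q,t)=q+\{0\}\times[-t,t]$, and call a subset of $\T^2$ \textbf{$t$-dense} if it meets $I(q,t)$ for every $q$. An \textbf{arc} of width $\ell$ and slope at most $K$ is the graph of a $K$-Lipschitz function over a closed interval of length $\ell$.

\begin{rk}\label{rk}
The following facts come directly from the formulas.
\begin{enumerate}
\item[a)] The map $f-A$ is $\Lambda$-periodic, and it is uniformly small when $\alpha$ and $\delta$ are small. So $f$ is homotopic to $A$ and as $C^0$-close to it as we wish.
\item[b)] $\det Df$ equals $-\kappa\lambda\mu$ at $(z,0)$ and $\lambda\mu$ outside $B_w$. For $g$ $C^1$-close to $f$ the function $\det Dg$ still changes sign, so $S_g\neq\emptyset$.
\item[c)] If $p\notin B_w$, then $f=f_0$ on $I(p,\delta)$.
\item[d)] The map $f_0$ sends an arc of width $\ell$ and slope at most $K$ to an arc of width $|\lambda|\ell$ and slope at most $\tau K+1/|\lambda|$. Since $|\lambda|-|\mu|\geq1$, the slope after $j$ iterates is at most $\tau^jK+1$.
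\end{enumerate}
\end{rk}

\begin{lema}[Unstable cones]\label{cones}
There is $M\geq1$, independent of $w$ and $\kappa$, such that for $a=M/w$ and every $g$ $C^1$-close to $f$:
\begin{enumerate}
\item[(i)] $\mathcal{C}^u_a$ is a family of unstable cones for $g$;
\item[(ii)] $g$ sends every arc of slope at most $a$ to an arc of slope at most $a$ that is at least $\frac32$ times as wide.
\end{enumerate}
\end{lema}

\begin{proof}
Write $f=(\lambda x,f_2)$. Then $|\partial_yf_2|\leq\nu$ and $|\partial_xf_2|\leq C/w$, with $C$ independent of $w$ and $\kappa$. Take $M\geq1$ with $M(|\lambda|-\nu)>C$. If $|v_2|\leq a$, then $Df(1,v_2)=(\lambda,v_2')$ with
$$|v_2'|\leq C/w+\nu a<|\lambda|a.$$
Hence, for $g$ close to $f$, $Dg$ sends $\overline{\mathcal{C}^u_a}\setminus\{0\}$ into $\mathcal{C}^u_a$. It multiplies the first coordinate by a factor that has the sign of $\lambda$ and modulus at least $\frac32$. This gives (i): if we stretch the $x$-coordinate to make the cone narrow, its vectors grow in Euclidean length by at least $\sqrt2$. Integrating $Dg$ along the chords of an arc gives (ii).
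\end{proof}

\subsection{Density of unstable arcs}

\begin{lema}\label{dense}
Given $r,K,t>0$, there is $N$ such that $f_0^N(\gamma)$ is $t$-dense for every arc $\gamma$ of width at least $r$ and slope at most $K$.
\end{lema}

\begin{proof}
The locally finite sum $s(x)=\sum_{i\geq1}\mu^{i-1}\alpha(\lambda^{-i}x)$ is $1$-Lipschitz and satisfies $s(\lambda x)=\mu s(x)+\alpha(x)$. Therefore
\begin{equation}\label{conj}
f_0^j\big(x,\,s(x)+u\big)=\big(\lambda^jx,\ s(\lambda^jx)+\mu^ju\big).
\end{equation}
In particular the graph $W$ of $s$ is invariant.

We claim that in $\T^2$ the curve $W$ meets every open vertical segment. In the irrational case $W$ is a dense horizontal line, and the claim is clear. In the integer case $s(0)=0$ and $s(1)=\varepsilon$. Take $P=(x,s(x))$. The points of $W$ with abscissae $\lambda^{-n}x$ and $1+\lambda^{-n}x$ lie on the same vertical circle of $\T^2$, and their heights on it differ by $b+O(|\lambda|^{-n})$. Applying $f_0^n$, we find that $W$ contains a point
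$$P+\big(0,\ \mu^nb+O(\tau^n)\big).$$
So the closure of the intersection of $W$ with a vertical circle is invariant under the irrational rotation by $b$. It is nonempty, hence it is the whole circle. This proves the claim.

By compactness, there is $T$ such that the graph of $s$ over $[-T,T]$ is $t/2$-dense. So are its vertical translates. Fix $i$ with $|\lambda|^ir\geq3$. Since $\Z\subset\Gamma$, some $\Lambda$-translate of $f_0^i(\gamma)$ contains a graph over $[-1,1]$. By Remark~\ref{rk}(d) it is the graph of $s+u$, where $u$ is $(K+2)$-Lipschitz. If $|\lambda|^j\geq T$, then \eqref{conj} shows that $f_0^{i+j}(\gamma)$ contains the graph of $s(x)+\mu^ju(\lambda^{-j}x)$ over $[-T,T]$. This function differs from $s(x)+\mu^ju(0)$ by at most $\tau^j(K+2)T$, which is less than $t/2$ for large $j$.
\end{proof}

The next lemma concerns only $f_0$ and the box, so it does not involve $\kappa$.

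\begin{lema}[Avoiding the box]\label{avoid}
There are $w\in(0,\delta]$ and $n\geq1$ such that, for every arc $\gamma$ of width at least $3w$ and slope at most $M/w$, the set
$$\{f_0^n(p):\ p\in\gamma,\ f_0^j(p)\notin B_w\text{ for }0\leq j<n\}$$
is $\theta$-dense.
\end{lema}

\begin{proof}
Call a point $f_0^i(p)$ of $f_0^i(\gamma)$ \emph{free} if $f_0^j(p)\notin B_w$ for $0\leq j<i$.

\smallskip
\noindent\emph{Step 1: growing a free arc to a size independent of $w$.}
Let $E_w=B_w\cup f_0^{-1}(B_w)\cup f_0^{-2}(B_w)$. Since $\alpha$ is bounded, every point of $E_w$ is at horizontal distance less than $w$ from a set $Z$ that does not depend on $w$. Namely, $Z$ is the union of the vertical segments of a fixed large length centered at the points of $A^{-j}((z,0)+\Lambda)$, for $j=0,1,2$.

This family of segments is periodic and locally finite in $\R^2$. So there is $r\in(0,1)$ such that no rectangle of width $3r$ and height $3M+1$ meets $Z$ on two different vertical lines. Assume $3w\leq r$. Then an arc of width at most $r$ and height at most $3M+1$ meets $E_w$ only inside one open vertical strip of width $2w$.

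Put $\sigma=\min\{\frac43,\tau^{-3}\}>1$ and $\ell_k=3w\sigma^k$. We construct arcs $\gamma_k\subset f_0^{3k}(\gamma)$ of width $\ell_k$ made of free points, starting with any subarc $\gamma_0\subset\gamma$ of width $3w$. By Remark~\ref{rk}(d), the slope of $\gamma_k$ is at most
$$\tau^{3k}M/w+1\leq3M/\ell_k+1.$$
If $\ell_k\leq r$, the height of $\gamma_k$ is therefore at most $3M+1$. So $\gamma_k$ has a subarc of width $(\ell_k-2w)/2\geq\ell_k/6$ that misses $E_w$. Its image under $f_0^3$ consists of free points and has width at least $8\ell_k/6\geq\ell_{k+1}$. Choose $\gamma_{k+1}$ inside it.

Stop at the first $k$ with $\ell_k>r$; this $k$ does not depend on $\gamma$. The arc $\gamma_k$ has width at least $r$ and slope at most $3M/r+1$. Lemma~\ref{dense} gives $N$, \emph{independent of $w$ and $\gamma$}, such that $f_0^N(\gamma_k)$ is $\theta/|\mu|$-dense.

\smallskip
\noindent\emph{Step 2: choosing $w$.}
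Let $V_j$ be the vertical line of $\T^2$ with abscissa $\lambda^jz$. These lines are pairwise disjoint, and $f_0(V_j)=V_{j+1}$. As $w\downarrow0$, the compact sets
$$F_w=\bigcup_{j=0}^Nf_0^j(\overline{B_w})$$
decrease to a subset of $V_0\cup\dots\cup V_N$.

Since $\lambda\Gamma\neq\Gamma$, every $q\in\T^2$ has $f_0$-preimages on two different vertical lines. These two lines have the same image, so at most one of them is among the $V_j$. Hence, for small $w$, the point $q$ has a preimage $q'$ with
$$I(q',\theta/|\mu|)\cap F_w=\emptyset.$$
This condition is open in $q'$, and $f_0$ is an open map. By compactness, one $w\leq\min\{\delta,r/3\}$ works for all $q$.

By Step 1, the segment $I(q',\theta/|\mu|)$ contains a point $f_0^N(p')$ with $p'\in\gamma_k$. That point is not in $F_w$, so none of $p',f_0(p'),\dots,f_0^N(p')$ is in $B_w$. Thus $f_0^{N+1}(p')$ is free and lies in $I(q,\theta)$. Take $n=3k+N+1$.
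\end{proof}

\subsection{Robust transitivity}
From now on $w$ and $n$ are those of Lemma~\ref{avoid}, and $a=M/w$.

\begin{lema}[Contracting preimages]\label{contract}
There are $\kappa\in(0,1]$ and $m\geq1$ such that every $q\in\T^2$ has a preimage $p\in f^{-m}(q)$ with $0<|\partial_yf^m|<1$ on $I(p,2\theta)$.
\end{lema}

\begin{proof}
If $|\mu|<1$, then $f_0=A$. At most one of the $A$-preimages of $q$ lies in $B_w$. By Remark~\ref{rk}(c), any other one works, with $m=1$ and any $\kappa$.

If $|\mu|\geq1$, put $m=n+1$ and $\kappa=\frac12|\mu|^{-m}$. The image under $f_0$ of the segment $[z-\frac34w,z+\frac34w]\times\{0\}$ is an arc of width at least $3w$ and slope at most $1$. By Lemma~\ref{avoid}, the segment contains a point $p_0=(x_0,0)$ with
$$f_0^j(p_0)\notin B_w\quad(1\leq j<m),\qquad f_0^m(p_0)\in I(q,\theta).$$
For $|y|\leq4\theta$ we have $f(x_0,y)=f_0(x_0,-\kappa y)$, and $|\mu^j\kappa y|\leq2\theta<\delta$ for $j\leq m$. By induction, using Remark~\ref{rk}(c),
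$$f^j(x_0,y)=f_0^j(p_0)-(0,\mu^j\kappa y)\qquad(1\leq j\leq m).$$
So $f^m$ is affine on $I(p_0,4\theta)$, with $|\partial_yf^m|=\frac12$. It sends some $p\in I(p_0,2\theta)$ to $q$, and $I(p,2\theta)\subset I(p_0,4\theta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $\kappa$ and $m$ as in Lemma~\ref{contract}, and use the norm $\|v\|=a|v_1|+|v_2|$. Choose $\mathcal{U}_f$ so that every $g\in\mathcal{U}_f$ satisfies Remark~\ref{rk}(b), Lemma~\ref{cones} and the following two conditions:
\begin{enumerate}
\item[(1)] $\|g^n-f^n\|\leq\theta$ everywhere;
\item[(2)] every $q$ has a preimage $p\in g^{-m}(q)$ with $\|\partial_yg^m\|<1$ on $I(p,2\theta)$.
\end{enumerate}
To arrange (2), note that the point $p$ of Lemma~\ref{contract} is a regular point of $f^m$. By the inverse function theorem, (2) holds for all points near a given $q$ and all $g$ near $f$. Finitely many such neighborhoods cover $\T^2$.

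It remains to show that each $g\in\mathcal{U}_f$ is transitive. Let $U$ be a nonempty open set, and let $Y$ be the closure of $\bigcup_{j\geq0}g^j(U)$, lifted to $\R^2$. Let $X$ be the union of all graphs of $a$-Lipschitz functions $\R\to\R$ that are contained in $Y$. Then $X$ is $\Lambda$-periodic, and $g(X)\subset X$ by Lemma~\ref{cones}(ii). By the same lemma, the iterates of a horizontal segment in $U$ are arbitrarily wide arcs of slope at most $a$. The Arzel\`a--Ascoli theorem, applied to their $\Lambda$-translates, shows that $X$ is nonempty. It also shows that $X$ is closed.

Let $d(p)$ be the distance from $p$ to $X$ in the norm $\|\cdot\|$. It is attained on the vertical line through $p$, because sliding a point along an $a$-Lipschitz graph to that line does not increase its distance to $p$.

Take an arc $\gamma\subset X$ of width $3w$ and slope at most $a$. Since $f=f_0$ outside $B_w$, Lemma~\ref{avoid} shows that $f^n(\gamma)$ is $\theta$-dense. As $g^n(\gamma)\subset X$, condition (1) gives $d\leq2\theta$ everywhere.

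Now let $q$ be a point where $d$ is maximal, and let $p$ be given by (2). Take $p'\in X\cap I(p,2\theta)$ with $\|p'-p\|=d(p)$. If $p'\neq p$, then
$$d(q)\leq\|g^m(p')-g^m(p)\|<\|p'-p\|=d(p)\leq d(q),$$
which is absurd. So $p\in X$, hence $q\in X$ and $d\equiv0$. Thus the forward orbit of every nonempty open set is dense. By Baire's theorem, $g$ has a dense forward orbit.
\end{proof}

\section{Proof of Theorem \ref{opposite}}\label{s3}

Suppose that $g$ is homotopic to $A$ and admits a family of unstable cones $\mathcal{C}^u_a$. Consider the convex half-cone
$$Q=\{v:\ v_1>0,\ |v_2|\leq av_1\}.$$
Since $\T^2\times Q$ is connected, there is one sign for which $\pm Dg_p(Q)\subset\operatorname{int}Q$ at every $p$. The map $g-A$ is periodic, so the average of $Dg_p$ over $\T^2$ is $A$. By convexity, $\pm A(Q)\subset\operatorname{int}Q$, and therefore $A^2(Q)\subset\operatorname{int}Q$. But $\lambda=-\mu$ gives $A^2=\lambda^2\,\mathrm{Id}$, which preserves the boundary rays of $Q$. This is a contradiction.\qed

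\end{document}
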